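\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\sssp}{\textsc{Sssp}}
\newcommand{\RS}{\textsc{Radius-Stepping}}
\newcommand{\IS}{\textsc{Interval-Stepping}}

\title{Parallel Shortest Paths Using Disjoint Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blelloch, Gu, Sun and Tangwongsan showed that once every vertex of an undirected graph has shortcuts to its $\rho$ nearest vertices, single-source shortest paths can be computed with work nearly linear in the size of the augmented graph and depth $O(\frac n\rho\log n\log\rho L)$, where $L$ is the ratio between the extreme nonzero weights. Their algorithm, \RS, picks a threshold $D$ in each step and settles the vertices whose distance is at most $D$.

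We give a short proof of their theorem by changing this one test: a vertex is settled when its distance \emph{minus its radius} is below $D$. Four rounds of relaxation then finish a step. Each step also marks off a new interval of distances that holds an entire ball, so the number of steps follows by counting. The proof needs no doubling argument, and $L$ disappears. A single preprocessing routine meets both of the original preprocessing bounds.
\end{abstract}

\section{Introduction}

In the single-source shortest path problem (\sssp) we are given a graph $G$ with $n$ vertices, $m$ edges and nonnegative real weights, and we want the distance from a source $s$ to every vertex. Let $L\ge1$ be the ratio of the largest weight to the smallest nonzero weight.

Dijkstra's algorithm does little work but settles one vertex at a time. Parallel algorithms such as $\Delta$-stepping~\cite{MS} settle a batch of vertices in each \emph{step}, using Bellman--Ford \emph{substeps} inside the batch. A worst-case bound requires batches that are few in number and need few substeps each. For undirected graphs, \RS~\cite{BGST} achieves this with shortcuts and a radius for every vertex. The main theorem of that paper is the following.

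\begin{theorem}[Blelloch, Gu, Sun and Tangwongsan]\label{thm:bgst}
Let $G$ be undirected and let $1\le\rho\le\sqrt n$. After a preprocessing phase that adds $O(n\rho)$ edges, \sssp{} from any source can be solved in $O((m+n\rho)\log n)$ work and $O(\frac n\rho\log n\log\rho L)$ depth. The preprocessing can be done in $O(m\log n+n\rho^2)$ work and $O(\rho^2)$ depth, or in $O(m\log n+n\rho^2\log n)$ work and $O(\rho\log\rho)$ depth.
\end{theorem}

Theorem~1.1 of the arXiv version of~\cite{BGST} prints the work per source as $O(m\log n)$. That $m$ has to include the shortcuts. \RS{} scans every edge of the augmented graph, and there are $\Omega(n\rho)$ of these even when $G$ is a path. Table~1 of~\cite{BGST} accordingly gives $O((m+n\rho)\log n)$, the form used above. If $m$ counts input edges only, then $O(m\log n)$ is not proved in~\cite{BGST}, and we obtain it only when $n\rho=O(m\log\rho)$.

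\medskip
\noindent\textbf{Our Contributions:} We give a simpler, self-contained proof of Theorem~\ref{thm:bgst}, using a variant of \RS{} that we call \IS. We prove the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be undirected and let $2\le b\le n$ be an integer. A deterministic preprocessing phase with $O(m\log n+nb^2\log^2b)$ work and $O(b)$ depth adds at most $nb$ edges. Afterwards \IS{} solves \sssp{} from any source in $O((m+nb)\log n)$ work and $O(\frac nb\log n)$ depth.
\end{theorem}

Taking $b\approx\rho/\log\rho$ gives all the bounds of Theorem~\ref{thm:bgst} at once.

The idea is to regard a vertex $v$, with distance $d(v)$ from $s$ and radius $r(v)$, as the interval $[d(v)-r(v),\,d(v)+r(v)]$. A step takes the first right endpoint among the remaining intervals and settles every interval that begins before it. This is the textbook greedy rule for choosing non-overlapping intervals. Each chosen interval contains the distances of $b$ vertices, so there are $O(n/b)$ steps.

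In \RS{} the corresponding intervals can overlap heavily. Its analysis therefore shows that each step either captures a ball or doubles the distance covered, and then uses $L$ to limit the doublings. Our counting argument replaces those three lemmas~\cite[Lemmas~3.5--3.7]{BGST}. The factor it saves also lets one plain preprocessing routine replace two. Tradeoffs independent of $L$ were already known~\cite{SS,DGSZ}, so the contribution is the proof. Section~\ref{sec:related} compares it with the earlier ones and credits the ingredients.

\section{Preliminaries}

As in~\cite{BGST}, the graph $G=(V,E,w)$ is undirected, simple and connected. We take $V=\{1,\dots,n\}$ with $n\ge2$. We write $d(u,v)$ for distance, $d(v)$ for $d(s,v)$, and $\log x$ for $\max(1,\log_2x)$. Tuples are compared lexicographically.

We may assume that all weights are positive. To arrange this, replace each weight $w(e)$ by the pair $(w(e),1)$ and add pairs componentwise. The first components of the new distances are the old distances, and our arguments only add, subtract and compare lengths.

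We count work and depth in the model of~\cite{BGST}, which has concurrent reads and priority-writes: of several values written to a cell at once, the smallest is kept. We use two standard results. On $p$ items, prefix sums take $O(p)$ work and $O(\log p)$ depth~\cite{JaJa}, and sorting takes $O(p\log p)$ work and $O(\log p)$ depth~\cite{Cole}.

\begin{definition}[Nearest set and radius]
A vertex $z$ \emph{precedes $u$ at $v$} if $(d(v,z),z)<(d(v,u),u)$. Let $K(v)$ be the first $b$ vertices in this order, and let $r(v)=\max_{u\in K(v)}d(v,u)$.
\end{definition}

\begin{definition}[Augmented graph]
The graph $G^+$ is $G$ together with an undirected edge $vu$ of weight $d(v,u)$ for every $v\in V$ and $u\in K(v)\setminus\{v\}$. Parallel edges are allowed. Vertices $u,v$ are \emph{linked} if $u=v$ or $G^+$ has an edge $uv$ of weight $d(u,v)$.
\end{definition}

The graph $G^+$ has the same distances as $G$ and at most $m+nb$ edges. Since $b\ge2$, every radius is positive. For all $u$ and $v$,
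\begin{gather}
d(u,v)<r(u)\ \Longrightarrow\ u\text{ and }v\text{ are linked},\label{eq:link}\\
r(v)\le r(u)+d(u,v).\label{eq:lip}
\end{gather}
The first holds because such a $v$ belongs to $K(u)$. The second holds because the $b$ vertices of $K(u)$ are all within $r(u)+d(u,v)$ of $v$.

\section{The Interval-Stepping Algorithm}

Algorithm~\ref{alg} keeps tentative distances $\delta$ and a set $U$ of unsettled vertices. A \emph{step} is one pass of the outer loop, and a \emph{substep} is one pass of the inner loop. The threshold in Line~\ref{line:D} is that of \RS. The essential change is the term $-r(u)$ in Line~\ref{line:A}.

\begin{algorithm}[ht]
\caption{\IS.}\label{alg}
\DontPrintSemicolon
\KwIn{The graph $G^+$, the radii $r(\cdot)$, and a source $s$.}
$\delta(s)\gets0$;\quad $\delta(v)\gets\infty$ for $v\ne s$;\quad $U\gets V$\;
\While{$U\ne\emptyset$}{
  $D\gets\min_{v\in U}\,(\delta(v)+r(v))$\label{line:D}\;
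  \For{$j\gets1$ \KwTo $4$}{
    $A\gets\{u\in U:\ \delta(u)-r(u)<D\}$\label{line:A}\;
    \ForEach{edge $uv$ of $G^+$ with $u\in A$, in parallel}{
      $\delta(v)\gets\min\{\delta(v),\ \delta(u)+w(u,v)\}$\;
    }
  }
  $U\gets U\setminus A$\tcp*{settle the set $A$ of the fourth substep}
}
\Return $\delta$\;
\end{algorithm}

The value $\delta(v)$ never increases and never falls below $d(v)$. We call $v$ \emph{exact} when $\delta(v)=d(v)$, and \emph{active} when $v\in A$. The analysis consists of two statements.

\begin{theorem}[Correctness]\label{thm:correct}
A step with threshold $D$ settles precisely the vertices $v\in U$ with $d(v)-r(v)<D$. They are all exact after its third substep.
\end{theorem}

\begin{theorem}[Number of steps]\label{thm:steps}
The algorithm stops after at most $2n/b$ steps.
\end{theorem}

\subsection{Number of Substeps}

Three substeps suffice because the unsettled end of a shortest path is covered by two balls and one edge.

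\begin{proof}[Proof of Theorem~\ref{thm:correct}]
We use induction on the steps, so every vertex settled earlier was exact when it last relaxed its edges. Take $v\in U$ and a shortest path from $s$ to $v$ in $G$. Let $P$ be its longest suffix inside $U$, and let $x$ be the first vertex of $P$. Either $x=s$ or the vertex before $x$ is settled, so $x$ is exact when the step begins. Hence $D\le d(x)+r(x)$, and in particular $D$ is finite.

If $d(v)-r(v)\ge D$, then $v$ is not active in this step, since $\delta(v)\ge d(v)$. So suppose that $d(v)-r(v)<D$. Then
\begin{equation}\label{eq:two}
d(x,v)=d(v)-d(x)<r(x)+r(v).
\end{equation}
Also, by~\eqref{eq:lip}, every vertex $u$ of $P$ satisfies
\[
d(u)-r(u)\le d(u)+d(u,v)-r(v)=d(v)-r(v)<D.
\]
So once a vertex of $P$ is exact, it is active in all remaining substeps of the step.

Let $y$ be the last vertex of $P$ with $d(x,y)<r(x)$. Let $z$ be the next vertex of $P$, or $z=v$ if $y=v$. Then $d(z,v)<r(v)$. This is clear if $z=v$, and otherwise it follows from~\eqref{eq:two} and $d(x,z)\ge r(x)$. By~\eqref{eq:link}, $x$ is linked to $y$ and $z$ is linked to $v$. The vertices $y$ and $z$ are linked because they are equal or consecutive on a shortest path. Thus $y$ is exact after the first substep, $z$ after the second, and $v$ after the third. So $v$ is active in the fourth substep and is settled.
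\end{proof}

\subsection{Number of Steps}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
Let $v_i$ attain the threshold $D_i$ of step $i$ in Line~\ref{line:D}, and put
\[
I_i=[\,d(v_i)-r(v_i),\ d(v_i)+r(v_i)\,].
\]
Since $v_{i+1}$ was not settled in step $i$, Theorem~\ref{thm:correct} gives
\[
d(v_{i+1})-r(v_{i+1})\ \ge\ D_i\ \ge\ d(v_i)+r(v_i).
\]
So each interval begins no earlier than the previous one ends. The intervals have positive length, so no value lies in three of them. By the triangle inequality, $I_i$ contains $d(u)$ for all $b$ vertices $u\in K(v_i)$. Each vertex is counted at most twice, so $t$ steps require $tb\le2n$.
\end{proof}

\subsection{Work and Depth}

\begin{lemma}\label{lem:query}
Given the radii and a list of the edges of $G^+$, Algorithm~\ref{alg} runs in $O((m+nb)\log n)$ work and $O(\frac nb\log n)$ depth.
\end{lemma}

\begin{proof}
First sort the edges into adjacency arrays, which is within both bounds. Keep a fixed balanced binary tree with one leaf per vertex. Leaf $v$ holds $(\delta(v)+r(v),\,\delta(v)-r(v))$ if $v\in U$, and $(\infty,\infty)$ otherwise. Each internal node holds the coordinatewise minimum of its children.

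The threshold $D$ is read at the root, and it is infinite only when $U$ is empty. We list $A$ by descending, in parallel, into the nodes whose second coordinate is below $D$. All of these are leaves in $A$ or their ancestors. We enumerate the edges at $A$ by prefix sums and relax them by priority-writes. When leaves change, we recompute their ancestors level by level. A substep with $a$ active vertices and $p$ relaxations, together with the removal of $A$ if it is the fourth, therefore takes $O((1+a+p)\log n)$ work and $O(\log n)$ depth.

Within a step $D$ is fixed and $\delta$ does not increase, so an active vertex stays active and is settled in that step. Each vertex is thus active at most four times in the whole run, and each edge is relaxed at most eight times. Summing over the at most $8n/b$ substeps gives the bounds.
\end{proof}

\section{Shortcuts and Preprocessing}

It remains to find the sets $K(v)$ and their distances, which give $r$ and the edges of $G^+$. We use truncated repeated squaring. The method is known~\cite{Cohen,SS}, and we include a proof to cover ties and the exact bounds we need.

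\begin{lemma}\label{lem:pre}
The pairs $(d(v,u),u)$ for all $v\in V$ and $u\in K(v)$ can be computed in $O(m\log n+nb^2\log^2b)$ work and $O(b)$ depth.
\end{lemma}

\begin{proof}
A \emph{candidate} at $v$ is a pair $(\ell,u)$ with $\ell\ge d(v,u)$. To \emph{trim} a set of candidates, keep the smallest one for each vertex, and then keep the $b$ smallest of these (all of them if there are fewer). Start with
\[
C(v)=\operatorname{trim}\bigl(\{(0,v)\}\cup\{(w(v,u),u):vu\in E\}\bigr).
\]
Then perform $\lceil\log b\rceil$ rounds, each of which sets, for all $v$ simultaneously,
\[
C(v)\gets\operatorname{trim}\{(\ell+\ell',u):\ (\ell,y)\in C(v),\ (\ell',u)\in C(y)\}.
\]
All these pairs are candidates, by the triangle inequality. Two facts hold for every $u\in K(v)$.
\begin{enumerate}
\item[(a)] \emph{Trimming at $v$ never discards $(d(v,u),u)$.} If $(\ell,z)$ is a smaller candidate, then $z$ precedes $u$ at $v$, and fewer than $b$ vertices do.
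\item[(b)] \emph{If $y$ is on a shortest $v$--$u$ path, then $y\in K(v)$ and $u\in K(y)$.} The first claim holds because $y=u$ or $d(v,y)<d(v,u)$. For the second, any $z$ that precedes $u$ at $y$ also precedes $u$ at $v$, because $d(v,z)\le d(v,y)+d(y,z)$ while $d(v,u)=d(v,y)+d(y,u)$.
\end{enumerate}
We claim that after $t$ rounds $C(v)$ contains $(d(v,u),u)$ whenever $u\in K(v)$ and some shortest $v$--$u$ path has at most $2^t$ edges. For $t=0$ this follows from~(a). For $t>0$, split the path at a vertex $y$ into two parts of at most $2^{t-1}$ edges. By~(b) and induction, round $t$ forms the required pair, and by~(a) it keeps it. By~(b), the whole path lies in $K(v)$, so it has fewer than $b$ edges. At the end, therefore, $C(v)$ consists of the $b$ required pairs.

To initialize, we select the $b-1$ lightest edges at each vertex, breaking ties by label. We do this by sorting if $b\ge\log n$, and otherwise by $b-1$ minimum computations with priority-writes. Either way takes $O(m\log n)$ work and $O(b)$ depth. A round sorts at most $b^2$ pairs per vertex twice, so all rounds together take $O(nb^2\log^2b)$ work and $O(\log^2b)=O(b)$ depth.
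\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bgst}]
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:correct} and Lemmas~\ref{lem:query} and~\ref{lem:pre}. For Theorem~\ref{thm:bgst}, take $b=1+\lfloor\rho/\log\rho\rfloor$. Then $2\le b\le n$, $b>\rho/\log\rho$ and $b\log b=O(\rho)$. Preprocessing takes $O(m\log n+n\rho^2)$ work and $O(\rho)$ depth, which meets both stated alternatives. Each source takes $O((m+n\rho/\log\rho)\log n)$ work and $O(\frac n\rho\log n\log\rho)$ depth. Since $L\ge1$, these are within the stated bounds.
\end{proof}

\section{Prior and Related Work}\label{sec:related}

Table~\ref{tab} lists the nearest tradeoffs. The closest work is~\cite{BGST}, from which we take the radii, the shortcuts, the threshold, and the division into steps and substeps. We reprove its main theorem with a modified algorithm, and make no claim about the number of steps of \RS{} itself.

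\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Algorithm & Work & Depth & Cost counted\\
\midrule
Shi and Spencer~\cite{SS} & $\widetilde O(m+n\rho^2)$ & $\widetilde O(n/\rho)$ & total\\
Hair et al.~\cite{HLLZ} (directed) & $O(m^{1+o(1)}+n^{1+o(1)}\rho^2)$ & $\widetilde O(n/\rho)$ & total\\
\RS~\cite{BGST} & $O((m+n\rho)\log n)$ & $O(\frac n\rho\log n\log\rho L)$ & per source\\
Theorem~\ref{thm:main}, $b=\rho$ & $O((m+n\rho)\log n)$ & $O(\frac n\rho\log n)$ & per source\\
\bottomrule
\end{tabular}
\caption{Exact \sssp{} with nonnegative real weights. Costs per source exclude preprocessing, and $\widetilde O$ hides polylogarithmic factors.}\label{tab}
\end{table}

Shi and Spencer~\cite{SS} obtained a tradeoff independent of the weights long before~\cite{BGST}; our account of their paper follows~\cite{DGSZ,KNS}. The truncated squaring of Lemma~\ref{lem:pre} is essentially their Lemma~1, and a variant appears in Cohen~\cite{Cohen}. Counting disjoint balls is the standard proof that shortcuts to the $b$ nearest vertices leave shortest paths with $O(n/b)$ edges; see Nanongkai~\cite[Theorem~3.10]{Nan}. That argument packs balls along one path. We pack them along the distance axis, which handles all paths from $s$ together.

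Dong, Gu, Sun and Zhang~\cite[Theorem~5.7]{DGSZ} proved that their $\rho$-stepping algorithm takes $O(kn/\rho)$ steps on undirected graphs in which every vertex reaches its $\rho$ nearest vertices in $k$ hops. Their induction spends $2k+3$ steps on each batch of $\rho$ vertices, and our cover of a path by two balls is in the same spirit. Their algorithm can extract a vertex many times, so it needs a separate extraction lemma and has a somewhat larger work bound than \RS. In Algorithm~\ref{alg} a vertex is active in one step only, and the work bound is immediate. The tree in Lemma~\ref{lem:query} is the tournament tree that they use for stepping algorithms.

The test in Line~\ref{line:A} is modeled on the two criteria of Crauser, Mehlhorn, Meyer and Sanders~\cite{CMMS}. Let $r(v)$ be the weight of the lightest edge at $v$. Their OUT criterion then settles $v$ when $\delta(v)\le\min_u(\delta(u)+r(u))$, and their IN criterion settles $v$ when $\delta(v)-r(v)\le\min_u\delta(u)$. They accept a vertex that passes either test and analyze random graphs; see also Kainer and Tr\"aff~\cite{KT}. We put both radii into one inequality and use the radii of $b$-vertex balls. We know of no earlier use of this rule, or of the resulting interval argument, to bound the number of steps.

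For directed graphs, the recent tradeoffs of Karczmarz, Nadara and Soko{\l}owski~\cite{KNS} and of Hair, Li, Li and Zhang~\cite{HLLZ} need considerably more machinery, because they must keep lists of nearby vertices useful while vertices are deleted. The use of tuples to make weights positive is standard and also appears in~\cite{KNS}.

\section{Conclusion}

Subtracting the radius in the settling test reduces the analysis of \RS{} to two observations. Every vertex settled in a step is within three hops of an exact vertex, and the intervals that define successive steps do not overlap. These give the theorem of Blelloch, Gu, Sun and Tangwongsan with no dependence on $L$. We leave open whether the work per source can avoid the cost of scanning all $nb$ shortcuts.

\end{document}
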